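\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\OC}{\mathrm{OC}}
\newcommand{\pr}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\smnoind}{\smallskip\noindent}

\begin{document}

\title{A short proof of the duality theorems for tight operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A complete operator system $T$ has an operator system dual $T^\rd$, and a dual operator system $V$ has an operator system predual $V_\#$.
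For systems with generating cones, Ng and Tan proved that $T$ is tight exactly when $T\cong (T^\rd)_\#$, and that $V$ is tight exactly when it is an operator system dual, in which case $V\cong (V_\#)^\rd$.

We give a short and self-contained proof of these theorems.
It rests on an intrinsic criterion: a system is tight if and only if every bounded matrix-valued map on it that preserves positive contractions, at all matrix levels, is completely contractive.
Neither universal properties nor matrix separation theorems are needed.
\end{abstract}

\maketitle

\section{Introduction}

Choi and Effros \cite{CE} showed that the dual of a finite dimensional unital operator system can be made into a unital operator system.
In infinite dimensions, duality leads to operator systems without units, which were characterized by Werner \cite{Wer} and whose duals were examined by Han \cite{Han}.
Ng \cite{Ng} renormed the dual of a suitable complete operator system $T$ so as to obtain a dual operator system $T^\rd$ (see also \cite{HKM}).
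Jia and Ng \cite{JN} extended this theory to all $T$ with generating cones, and studied a canonical map $(T^\rd)^\rd\to T^{**}$.

Ng and Tan \cite{NT} call $T$ \emph{tight} if this map is completely isometric.
They also attach an operator system predual $V_\#$ to each dual operator system $V$, and they determine when the two constructions undo each other.
Their main results \cite[Theorems 3.9 and 3.10]{NT} say that if $T$ and $V$ have generating cones, then
\begin{enumerate}[(i).]
\item $V_\#$ and $(V_\#)^\rd$ are tight;
\item $T$ is tight if and only if the canonical map $(T^\rd)_\#\to T$ is an isomorphism;
\item $V$ is tight if and only if the canonical map $(V_\#)^\rd\to V$ is an isomorphism, if and only if $V\cong S^\rd$ for some complete operator system $S$ (with no condition on the cone of $S$).
\end{enumerate}

The argument in \cite{NT}, which is the only one we know of, develops two universal envelopes for general matrix ordered operator spaces, compares them, and then chases diagrams of iterated duals.
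It imports from earlier work a characterization of operator systems and two matrix versions of Goldstine's theorem (see \cite[Lemmas 2.3 and 2.5]{NT}).

The purpose of this article is to prove the same statements directly (Theorems \ref{thm:S} and \ref{thm:D}).
Call a bounded linear map into a matrix algebra an \emph{order contraction} if all its amplifications send positive contractions to positive contractions.
The proof consists of three observations.
\begin{enumerate}
\item Written in coordinates, each of the three canonical maps is completely isometric exactly when all order contractions are completely contractive. For $(V_\#)^\rd\to V$, only the weak$^*$-continuous ones are involved (Lemma \ref{lem:crit}).
\item An order contraction on $V_\#$, or a weak$^*$-continuous one on $S^\rd$, is a coordinate map, and so is completely contractive (Lemma \ref{lem:coord}).
\item Every order contraction on $V$ is a pointwise limit of weak$^*$-continuous ones, by the ordinary bipolar theorem (Lemma \ref{lem:dense}).
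\end{enumerate}
The first observation alone gives (ii), and the third is used for a single implication in (iii).
We also recover in a few lines the tightness of unital systems and of $C^*$-algebras (Corollary \ref{cor:unital}).

Several ingredients have precedents.
Lemmas \ref{lem:bidual} and \ref{lem:renorm} are known from \cite{JN,Ng,NT}, and we prove them to keep the argument independent of those papers.
The closest earlier form of the criterion (1) is in \cite{JN}, where $(T^\rd)^\rd\to T^{**}$ is shown to be completely isometric exactly when $T\to T^{**}$ lifts to a complete contraction.
The condition in (1) is a matrix analogue of the positively attained norms of ordered Banach space theory \cite{BR}.
In (3), the passage from matrix-valued maps to functionals is the standard one (see \cite{CE,EW,JN}), and the use of the sum of a compact set and a closed cone follows the usual proof of Goldstine's theorem for positive unit balls (see \cite[Appendix A]{Gl}).

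\section{Preliminaries}

An \emph{operator system} is a self-adjoint subspace $X$ of some $\CL(\KH)$, not necessarily unital, with the inherited matrix norms and matrix cones.
It has a \emph{generating cone} if $X_\sa=X_+-X_+$, that is, if $X_+$ spans $X$.
A \emph{dual operator system} is a weak$^*$-closed operator system $V\subseteq \CL(\KH)$, together with its weak$^*$-topology.
Its predual $V_*$ is the closed subspace of $V^*$ formed by the weak$^*$-continuous functionals, and $(V_*)^*=V$.
The symbol $\cong$ stands for a completely isometric complete order isomorphism, which between dual operator systems must also be a weak$^*$-homeomorphism.

We regard $f=[f_{k,l}]\in \BM_n(X^*)$ as a bounded linear map from $X$ to $\BM_n$.
For $x=[x_{i,j}]$ in $\BM_m(X)$ or in $\BM_m(X^{**})$, put
$$\pr{f}{x}:=\big[f_{k,l}(x_{i,j})\big]_{(i,k),(j,l)}\in \BM_m\otimes \BM_n .$$
Thus $\pr{f}{x}=f^{(m)}(x)$ for $x\in \BM_m(X)$.
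We identify $\BM_m\otimes \BM_n$ with $\BM_n\otimes \BM_m$ by the flip.

A \emph{compression} of $X\subseteq \CL(\KH)$ is a map $c:x\mapsto u^*xu$, where $u:\BC^k\to \KH$ is an isometry and $k\in\BN$.
Compressions are completely positive, completely contractive and weak$^*$-continuous.
Any finitely many vectors of $\KH$ lie in the range of such an isometry.
Hence, for $x\in \BM_m(X)$,
\begin{equation}\label{eqt:compr}
\|x\|=\sup_c\|\pr{c}{x}\|, \qquad\text{and}\qquad x\geq 0 \iff \pr{c}{x}\geq 0 \text{ for all } c.
\end{equation}

Apart from the Hahn--Banach, Banach--Alaoglu and uniform boundedness theorems and basic $C^*$-algebra theory, we use only the following textbook facts (see \cite[Chapter IV]{Sch} for the first two, and \cite[Section 1.4]{BL} for the third).
\begin{enumerate}[(F1)]
\item If the adjoint of a bounded linear map between Banach spaces is bounded below, then it is a weak$^*$-homeomorphism onto a weak$^*$-closed subspace.
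\item In a dual pair of real vector spaces, the \emph{polar} of a set $C$ is $\{f: (f,v)\leq 1 \text{ for all } v\in C\}$. If $C$ is convex and contains $0$, then its bipolar is its weak closure.
\item The bidual of a complete isometry is a complete isometry, and the operator space bidual of a $C^*$-algebra $A$ has the matrix norms of the von Neumann algebra $A^{**}$.
\end{enumerate}
Here the norm of $z\in \BM_m(X^{**})$ is, by definition, the supremum of $\|\pr{f}{z}\|$ over all complete contractions $f$ from $X$ into matrix algebras.
It extends the norm of $\BM_m(X)$.
The next lemma and its proof are from \cite[Section 2]{Ng}.

\begin{lem}\label{lem:bidual}
For an operator system $X$ and $z\in \BM_m(X^{**})$, the norm $\|z\|$ is the supremum of $\|\pr{f}{z}\|$ over the completely positive complete contractions $f$ from $X$ into matrix algebras.
\end{lem}
\begin{proof}
By (F3), $X^{**}$ sits completely isometrically in the von Neumann algebra $\CL(\KH)^{**}$, which we represent faithfully and normally on a Hilbert space.
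A compression $c$ of this algebra is normal, so $\pr{c}{z}=\pr{c|_X}{z}$.
Now apply \eqref{eqt:compr}.
\end{proof}

Let $X$ be a complete operator system.
Write $K_m(X)$ for the set of positive contractions in $\BM_m(X)$, and $K(X)$ for the disjoint union of these sets.
Consider the von Neumann algebra
$$\R(X):={\bigoplus}^{\ell^\infty}_{m\in \BN}\ \ell^\infty\big(K_m(X);\BM_m\big)$$
and the self-adjoint contraction
$$\iota: X^*\to \R(X), \qquad \iota(f):=\big(\pr{f}{x}\big)_{x\in K(X)}.$$
The map $\iota$ is weak$^*$-continuous.
Indeed, a normal functional on $\R(X)$ is an absolutely summable family $(\rho_x)$ of functionals on matrix algebras, and its composition with $\iota$ is the evaluation at $\sum_x(\rho_x\otimes \mathrm{id})(x)\in X$.

\begin{ntn}
(a) For a complete operator system $T$, we denote by $T^\rd$ the weak$^*$-closure of $\iota(T^*)$ in $\R(T)$, and we write $T^{\rd\rd}$ for $(T^\rd)^\rd$.

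\smnoind
(b) For a dual operator system $V$, we denote by $V_\#$ the norm closure of $\iota(V_*)$ in $\R(V)$.
\end{ntn}

Thus $T^\rd$ is a dual operator system and $V_\#$ is a complete operator system.
These are the objects defined in \cite{NT}.
(There the closure in (b) is taken in the $C^*$-subalgebra of $\R(V)$ given by continuous functions, which makes no difference.)

\begin{defn}
A map $f\in \BM_n(X^*)$ is an \emph{order contraction} if $0\leq \pr{f}{x}\leq 1$ for every $x\in K(X)$.
We denote by $\OC(X)$ the set of order contractions of all sizes $n$.
For a dual operator system $V$, we denote by $\OC_w(V)$ the set of weak$^*$-continuous members of $\OC(V)$.
\end{defn}

Completely positive complete contractions, and in particular compressions, are order contractions.
As the coordinates of $\iota^{(n)}(f)$ are the matrices $\pr{f}{x}$, we have
\begin{equation}\label{eqt:OC}
f\in \OC(X) \iff \iota^{(n)}(f) \text{ is a positive contraction} \qquad (f\in \BM_n(X^*)).
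\end{equation}

\section{Tightness through order contractions}

We first check that, when the cones are generating, taking closures adds nothing to $\iota(T^*)$ and $\iota(V_*)$.

\begin{lem}\label{lem:renorm}
Let $T$ be a complete operator system and $V$ a dual operator system, both with generating cones.

\smnoind
(a) The maps $\iota:T^*\to T^\rd$ and $\iota: V_*\to V_\#$ are Banach space isomorphisms, and the first is a weak$^*$-homeomorphism.

\smnoind
(b) $T^\rd$ and $V_\#$ have generating cones.
\end{lem}
\begin{proof}
(a) Since $K_1(T)$ spans $T$, the set $\{f\in T^*:\|\iota(f)\|\leq 1\}$ is pointwise bounded, and hence norm bounded.
So $\iota$ is bounded below on $T^*$, and (F1) applies.
In the same way, $\iota$ is bounded below on $V^*$, and therefore on the closed subspace $V_*$.

\smnoind
(b) An element of $T^*$ (respectively, $V_*$) extends to a bounded (respectively, normal) functional on $\CL(\KH)$.
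It is therefore a linear combination of restrictions of states (respectively, normal states).
States are completely positive, so $\iota$ sends these restrictions to positive elements.
Part (a) finishes the proof.
\end{proof}

For such $T$ and $V$, the lemma applies to $T^\rd$ and $V_\#$ as well.
Consequently, the single formula
$$\iota(g)\mapsto g\circ \iota,$$
with $g$ in $(T^\rd)^*$, $(T^\rd)_*$ and $(V_\#)^*$ respectively, defines three Banach space isomorphisms
$$\beta_T:T^{\rd\rd}\to T^{**},\qquad \gamma_T:(T^\rd)_\#\to T, \qquad \delta_V:(V_\#)^\rd\to V,$$
and $\beta_T$ and $\delta_V$ are weak$^*$-homeomorphisms.
These are the canonical maps of \cite{NT}, where they are determined by the same formula and are denoted by $\overline{\iota_{T^*}^*}$, $(\iota_{T^*})_\#$ and $\overline{\iota_{V_*}^*}$.

\begin{defn}[{\cite[Definition 3.8]{NT}}]
A complete operator system $T$ with a generating cone is \emph{tight} if $\beta_T$ is completely isometric.
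\end{defn}

\begin{lem}\label{lem:crit}
Let $T$ and $V$ be as in Lemma \ref{lem:renorm}.

\smnoind
(a) $\gamma_T$ and $\delta_V$ are complete order isomorphisms.

\smnoind
(b) Each of $\beta_T$ and $\gamma_T$ is completely isometric if and only if every map in $\OC(T)$ is completely contractive.

\smnoind
(c) $\delta_V$ is completely isometric if and only if every map in $\OC_w(V)$ is completely contractive.
\end{lem}
\begin{proof}
Let $(\theta,Z,P)$ be one of the triples
$$\big(\beta_T,T^{**},\OC(T)\big),\qquad \big(\gamma_T,T,\OC(T)\big),\qquad \big(\delta_V,V,\OC_w(V)\big).$$
By \eqref{eqt:OC} and Lemma \ref{lem:renorm}(a), $\iota$ identifies $\OC(T)$ with $K(T^\rd)$, and $\OC_w(V)$ with $K(V_\#)$.
The coordinates in the domain of $\theta$ are thus indexed by $P$.
If $z=g\circ\iota\in Z$, then the coordinate of $\theta^{-1}(z)=\iota(g)$ at $f\in P$ is $[g(\iota(f_{k,l}))]=\pr{f}{z}$.
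Hence
\begin{equation}\label{eqt:inverse}
(\theta^{-1})^{(m)}(z)=\big(\pr{f}{z}\big)_{f\in P} \qquad (m\in\BN;\ z\in \BM_m(Z)).
\end{equation}

\smnoind
(a) Here $Z$ is $T$ or $V$.
If $z\geq 0$, then the right side of \eqref{eqt:inverse} is positive.
The converse holds by \eqref{eqt:compr}, because $P$ contains the compressions.
Since the cone of $Z$ is generating, $\theta^{-1}$ is also self-adjoint.

\smnoind
(b) and (c).
By \eqref{eqt:compr}, or by Lemma \ref{lem:bidual} when $Z=T^{**}$, the right side of \eqref{eqt:inverse} has norm at least $\|z\|$.
So $\theta$ is completely isometric if and only if
$$\|\pr{f}{z}\|\leq \|z\| \qquad (f\in P;\ m\in \BN;\ z\in \BM_m(Z)).$$
For $Z=T$ and $Z=V$, this says that every $f\in P$ is completely contractive.
For $Z=T^{**}$ it says the same: in one direction restrict to $T$, and in the other use the definition of the norm on $\BM_m(T^{**})$.
\end{proof}

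The next lemma needs no assumption on the cones.

\begin{lem}\label{lem:coord}
Let $V$ be a dual operator system and $S$ a complete operator system.
Every map in $\OC(V_\#)$, and every map in $\OC_w(S^\rd)$, is completely contractive.
\end{lem}
\begin{proof}
Let $g$ be such a map, with values in $\BM_n$.
Put $(X,Y):=(V,V_*)$ in the first case and $(X,Y):=(S,S^*)$ in the second.
The map $g\circ \iota$ is bounded on $V_*$, respectively weak$^*$-continuous on $S^*$.
So there is $x\in \BM_n(X)$ with
$$g(\iota(f))=\pr{f}{x} \qquad (f\in Y).$$
A compression $c:X\to \BM_k$ belongs to $\BM_k(Y)$, and $\iota^{(k)}(c)$ is a positive contraction by \eqref{eqt:OC}.
As $g$ is an order contraction, $\pr{c}{x}=g^{(k)}(\iota^{(k)}(c))$ lies between $0$ and $1$.
Now \eqref{eqt:compr} gives $x\in K(X)$.
Therefore $g$ agrees with the $x$-th coordinate map of $\R(X)$ on $\iota(Y)$, and by continuity on its whole domain.
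Coordinate maps are $^*$-homomorphisms, so $g$ is completely contractive.
\end{proof}

It remains to compare the conditions in parts (b) and (c) of Lemma \ref{lem:crit}.

\begin{lem}\label{lem:dense}
If $V$ is a dual operator system with a generating cone, then every map in $\OC(V)$ is the pointwise limit of a net in $\OC_w(V)$.
\end{lem}
\begin{proof}
Fix $n\in \BN$.
Let $F$ be the real space of bounded self-adjoint linear maps $V\to \BM_n$, and $F_w$ its subspace of weak$^*$-continuous maps.
The set $P$ of $\BM_n$-valued order contractions lies in $F$, because the cone of $V$ is generating.
Pair $F$ with $E:=\BM_n(V)_\sa$ by $(f,v):=\sum_{k,l}f_{k,l}(v_{k,l})$.
This identifies $F_w$ with the space of weak$^*$-continuous real functionals on $E$.
With $\|\cdot\|_2$ the Hilbert--Schmidt norm, set
$$D:=\{\xi^*a\xi:\ m\in \BN;\ a\in K_m(V);\ \xi\in \BM_{m,n};\ \|\xi\|_2\leq 1\}.$$
The set $D$ is convex, since for $t\in[0,1]$,
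$$t\,\xi^*a\xi+(1-t)\,\eta^*b\eta=\zeta^*(a\oplus b)\zeta, \qquad\text{where } \zeta:=\begin{pmatrix}\sqrt{t}\,\xi\\ \sqrt{1-t}\,\eta\end{pmatrix}.$$
The polar decomposition $\xi=u|\xi|$ gives $\xi^*a\xi=|\xi|(u^*au)|\xi|$, so one may take $m=n$ in the definition of $D$.
Thus $D$ is a continuous image of $K_n(V)\times\{\xi\in\BM_n:\|\xi\|_2\leq 1\}$, and is weak$^*$-compact.
It follows that
$$C:=D-\BM_n(V)_+$$
is a weak$^*$-closed convex subset of $E$ containing $0$.

Since $\BM_n(V)_+=\BR_+D$, a map $f\in F$ is in the polar of $C$ if and only if $0\leq (f,v)\leq 1$ for all $v\in D$.
Viewing $\xi\in \BM_{m,n}$ as a vector in $\BC^m\otimes \BC^n$, we have
$$(f,\xi^*a\xi)=\sum_{i,j,k,l}\overline{\xi_{i,k}}\,f_{k,l}(a_{i,j})\,\xi_{j,l}=\big\langle f^{(m)}(a)\xi,\xi\big\rangle .$$
Hence the polar of $C$ in $F$ is $P$, and its polar in $F_w$ is $P\cap F_w$.
By (F2) for the pair $(E,F_w)$, the polar of $P\cap F_w$ in $E$ is $C$.
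By (F2) for the pair $(E,F)$, the $\sigma(F,E)$-closure of $P\cap F_w$ is then $P$.
Finally, $\sigma(F,E)$ is the topology of pointwise convergence on $V$.
\end{proof}

We can now deduce the two theorems of Ng and Tan.

\begin{thm}[{\cite[Theorem 3.9]{NT}}]\label{thm:S}
(a) For every dual operator system $V$ with a generating cone, $V_\#$ is tight.

\smnoind
(b) For a complete operator system $T$ with a generating cone, the following are equivalent.
\begin{enumerate}[(S1)]
\item $T$ is tight.
\item $\gamma_T:(T^\rd)_\#\to T$ is completely isometric.
\item $\gamma_T$ is a completely isometric complete order isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The cone of $V_\#$ is generating by Lemma \ref{lem:renorm}(b).
Lemma \ref{lem:coord} shows that $V_\#$ satisfies the condition in Lemma \ref{lem:crit}(b).

\smnoind
(b) Lemma \ref{lem:crit}(b) gives $(S1)\Leftrightarrow (S2)$, and Lemma \ref{lem:crit}(a) gives $(S2)\Leftrightarrow (S3)$.
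\end{proof}

\begin{thm}[{\cite[Theorem 3.10]{NT}}]\label{thm:D}
Let $V$ be a dual operator system whose cone is generating.

\smnoind
(a) $(V_\#)^\rd$ is tight.

\smnoind
(b) The following are equivalent.
\begin{enumerate}[(D1)]
\item There is a complete operator system $S$ with $V\cong S^\rd$ as dual operator systems.
\item $\delta_V:(V_\#)^\rd\to V$ is completely isometric.
\item $\delta_V$ is a completely isometric complete order isomorphism and a weak$^*$-homeomorphism.
\item $V$ is tight.
\end{enumerate}
\end{thm}
\begin{proof}
We start with (b).

\smnoind
$(D1)\Rightarrow (D2)$.
The isomorphism identifies $\OC_w(V)$ with $\OC_w(S^\rd)$, so Lemmas \ref{lem:coord} and \ref{lem:crit}(c) apply.

\smnoind
$(D2)\Rightarrow (D3)$.
We have seen that $\delta_V$ is always a weak$^*$-homeomorphism, and it is a complete order isomorphism by Lemma \ref{lem:crit}(a).

\smnoind
$(D3)\Rightarrow (D1)$.
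Take $S=V_\#$.

\smnoind
$(D2)\Leftrightarrow (D4)$.
By Lemma \ref{lem:crit}, (D2) says that $\OC_w(V)$ consists of complete contractions, and (D4) says the same of $\OC(V)$.
These are equivalent by Lemma \ref{lem:dense}, as a pointwise limit of complete contractions is a complete contraction.

\smallskip
For (a), two uses of Lemma \ref{lem:renorm}(b) show that $(V_\#)^\rd$ has a generating cone.
Apply $(D1)\Rightarrow (D4)$ to this dual operator system.
\end{proof}

The criterion also yields the basic examples of tight systems, found in \cite[Theorem 3.17(b)]{Ng}, and with them \cite[Corollary 3.11]{NT}.

\begin{cor}\label{cor:unital}
(a) If $T$ is a $C^*$-algebra or a unital complete operator system, then $T$ is tight and $T\cong (T^\rd)_\#$.

\smnoind
(b) Every unital dual operator system $V$ satisfies $V\cong (V_\#)^\rd$.
\end{cor}
\begin{proof}
(a) For a self-adjoint contraction $x\in \BM_m(T)$, there is $a\in K_m(T)$ with $-a\leq x\leq a$, namely $a=|x|$ or $a=1$.
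So the cone of $T$ is generating, and every $f\in \OC(T)$ satisfies
$$-1\leq -\pr{f}{a}\leq \pr{f}{x}\leq \pr{f}{a}\leq 1.$$
Taking $x=\left(\begin{smallmatrix}0&y\\ y^*&0\end{smallmatrix}\right)$, with $y$ any contractive matrix over $T$, we see that $f$ is completely contractive.
Now use Lemma \ref{lem:crit}(b) and Theorem \ref{thm:S}(b).

\smnoind
(b) Combine part (a) with Theorem \ref{thm:D}(b).
\end{proof}

\end{document}
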